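\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Moduli of sheaves on elliptic surfaces]
{On the Kodaira dimension of moduli spaces of sheaves on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\mfa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
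\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lct}{lct}

\begin{document}
\begin{abstract}
We determine the Kodaira dimension of the moduli space of semistable sheaves of any rank and determinant on any minimal surface of Kodaira dimension one, when the second Chern class is large. The formula has an explicit correction term for each multiple fiber.
\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a smooth projective surface, $H$ an ample divisor, $L$ a line bundle, and $r\ge2$ an integer. Let $M=M_H(r,L,c_2)$ be the moduli space of Gieseker semistable sheaves of rank $r$, determinant $L$, and second Chern class $c_2$. For large $c_2$, Gieseker--Li \cite{GL} and O'Grady \cite{OG} proved that $M$ is irreducible of dimension
\[
\dim M=2rc_2-(r-1)L^2-(r^2-1)\chi(\cO_S).
\]
The place of $M$ in the birational classification is expected to reflect that of $S$. For instance, Li \cite{Li} proved that $M$ is of general type for many surfaces of general type (see also \cite[Chapter 11]{HL}). We study the following problem.

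\begin{prob}\label{prob}
Let $S$ be a minimal surface with $\kappa(S)=1$. Determine the Kodaira dimension $\kappa(M)$ for $c_2\gg0$.
\end{prob}

Let $\pi:S\to B$ be the elliptic fibration and $f$ the class of a fiber. If $r$ and $L\cdot f$ are coprime, Bridgeland \cite{Bri} described $M$ birationally by a Hilbert scheme of points, and this gives $\kappa(M)=\frac12\dim M$. For $r=2$ and $L=\cO_S$, Friedman \cite{Fri} described $M$ for certain regular surfaces as a fibration by Jacobians. Such a description does not by itself give $\kappa(M)$, because pluricanonical forms must be extended over the singularities of $M$. Yamada \cite{Yam} studied these singularities through the quadratic terms of their equations. She proved $\kappa(M)=\frac12(\dim M+1)$ when $r=2$, $L=\cO_S$, $B=\PP^1$, $\chi(\cO_S)=1$, and there are exactly two multiple fibers, one of which is double.

We solve Problem \ref{prob} with no assumption on the rank, the determinant, the base, or the singular fibers.

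\begin{thm}\label{thm:main}
Let $S$ be a minimal surface with $\kappa(S)=1$. Let $g$ be the genus of $B$, and $m_1F_1,\dots,m_sF_s$ the multiple fibers of $\pi$. Put
\[
h:=\gcd(r,L\cdot f),\qquad h_i:=\gcd(r,L\cdot F_i).
\]
Then, for $c_2\gg0$,
\[
\kappa(M)=\frac12\Big(\dim M-(h-1)\big(2g-2+\chi(\cO_S)\big)-\sum_{i=1}^s(h-h_i)\Big).
\]
\end{thm}

\begin{cor}
If moreover $L=\cO_S$, then
\[
\kappa(M)=rc_2-(r-1)\Big(\frac{r+2}2\chi(\cO_S)+g-1\Big).
\]
\end{cor}

\begin{rmk}
The last term in Theorem \ref{thm:main} does occur. On a Dolgachev surface with multiplicities $2$ and $3$, take $r=2$. Both $L=\cO_S$ and a line bundle with $L\cdot K_S=1$ have $h=2$. The Kodaira dimension is $\frac12(\dim M+1)$ in the first case and $\frac12\dim M$ in the second.
\end{rmk}

The proof has two parts. The first one deals with the singularities, and does not use the fibration. Let $M_0\subset M$ be the smooth open set of $\mu$-stable sheaves with $\Ext^2(E,E)_0=0$.

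\begin{prop}\label{prop:pluri}
For $c_2\gg0$, every pluricanonical form on $M_0$ is regular on a resolution of $M$.
\end{prop}

We prove it with Musta\c{t}\u{a}'s criterion for rational singularities by jet schemes \cite{Mus1}. If the criterion fails, there is a large family of jets of sheaves with a twisted endomorphism. Commutators then produce many such endomorphisms. We contract the jets to a constant jet by the $\C^*$-action, and degenerate the sheaf to a sum of sheaves of rank one. There we obtain a contradiction on a Hilbert scheme of points. The use of the $\C^*$-action on jets to obtain semi-continuity is due to Musta\c{t}\u{a} \cite{Mus2}, and Nakamura \cite{Nak} combined it with a $\C^*$-degeneration of ideals.

The second part computes the Iitaka dimension of $K_{M_0}$. For $h\ge2$, the pluricanonical forms record the restrictions of a sheaf to the fibers of $\pi$. The essential point is that $R^1\pi_*\ad E$ has no torsion for a general $E\in M$. At a non-multiple singular fiber, the torsion carries a non-degenerate pairing, and we show that this pairing vanishes. At a multiple fiber, we count the weights of a cyclic group, which gives the term $h-h_i$.

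Section 2 collects lemmas on jet schemes and Quot schemes. Proposition \ref{prop:pluri} is proved in Section 3, and Theorem \ref{thm:main} in Section 4. We do not make the bound on $c_2$ effective.

\subsection*{Notation and convention}
The ground field is $\C$.
\begin{itemize}
\item We fix a very ample multiple $\cO(1)$ of $H$, and put $q(l):=h^0(S,\cO(l))$.
\item The subscript $0$ on $\Hom$ and $\Ext$ means the traceless part, and $\ad E:=\cEnd(E)_0$. We write $\hom$ for $\dim_\C\Hom$.
\item A \textit{constant} may depend on $S,H,r,L$ and on constants chosen earlier, but not on $c_2$ or on the length of jets.
\end{itemize}

\section{Preliminaries}
\subsection{Jet schemes}
Put $A_m:=\C[t]/(t^m)$ for $m\ge1$. For a scheme $X$ of finite type, $X_m$ denotes the scheme of morphisms $\Spec A_m\to X$. Thus $X_1=X$. The group $\C^*$ acts on $X_m$ by scaling $t$. We identify $x\in X$ with the constant jet at $x$.

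\begin{lem}[cf.\ \cite{Mus2}, \cite{Nak}]\label{lem:contract}
Let $Y\subset X_m$ be closed and $\C^*$-invariant, and let $\gamma\in Y$ be a jet over $x$. Then $x\in Y$ and $\dim_xY\ge\dim_\gamma Y$.
\end{lem}

\begin{proof}
Every irreducible component of $Y$ is invariant, and $x$ is in the closure of the orbit of $\gamma$.
\end{proof}

The next lemma combines Musta\c{t}\u{a}'s criterion with the usual Hensel argument.

\begin{lem}\label{lem:hensel}
Suppose that $X$ is locally defined by $k'\le k$ equations in a smooth variety of dimension $d+k'$. Assume that, for all $m\ge1$,
\[
\dim\{\gamma\in X_m\mid \dim T_\gamma X_m\ge m(d+1)\}<m(d-2k).
\]
Then $X$ is a normal locally complete intersection of dimension $d$ with rational singularities.
\end{lem}

\begin{proof}
Let $\Sigma:=\{x\mid\dim T_xX>d\}$, and let $X_m^\Sigma$ be the set of jets over $\Sigma$. It is enough to prove $\dim X_m^\Sigma<md$ for all $m$. Indeed, the cases $m=1,2$ show that $X$ is a normal locally complete intersection of dimension $d$. All components of $X_m$ have dimension at least $md$, so the jet schemes of each component of $X$ are irreducible. This implies rational singularities by \cite[Theorem 0.1]{Mus1}.

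Take the least $m$ for which $X_m^\Sigma$ has a component $Z$ of dimension at least $md$. At a general $\gamma\in Z$, write the cokernel of the Jacobian matrix as $\bigoplus_i\C[t]/(t^{e_i})$, and put $e:=\max e_i\ge1$. Note that $\dim T_\gamma X_m=md+\sum e_i$.

Suppose $m\ge2e+2$, and put $u:=m-1-e$. Then $u>e$ and $2u\ge m$. By Taylor expansion, the equations for the lifts of $\gamma\bmod t^u$ to $X_l$ are affine linear for $l=m-1,m$. The lifts form an affine space of dimension $(l-u)d+\sum e_i$. Hence $\dim X_{m-1}^\Sigma\ge(m-1)d$, against the choice of $m$.

Therefore $m\le2e+1$. The image of $Z$ in $X_e$ has dimension at least
\[
md-(m-e)(d+k)\ge e(d-2k).
\]
At its general point, the tangent space of $X_e$ has dimension at least $e(d+1)$. This contradicts the assumption.
\end{proof}

\subsection{Jets on Hilbert schemes}
A jet $\beta$ of the Hilbert scheme $S^{[w]}$ of $w$ points is a subscheme $W_\beta\subset S\times\Spec A_m$.

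\begin{lem}\label{lem:hilb}
Let $V$ be a vector space of sections of a line bundle on $S$. Assume that its non-zero elements have multiplicity at most $\mu$ at every point. Consider the jets $\beta\in(S^{[w]})_m$ such that some $\sigma\in V\otimes A_m$ with $\sigma(0)\ne0$ vanishes on $W_\beta$. They form a set of codimension at least $m(w/\mu-\dim V)$.
\end{lem}

\begin{proof}
For $\sigma\in V\setminus0$, let $\mfa_\sigma$ be the ideal on $S^{[w]}$ of the condition $\sigma|_W=0$. Take a divisorial valuation $v$ of $S^{[w]}$ and extend it to $S^w$. The log discrepancy does not change, since $S^{[w]}\to S^w/\mathfrak S_w$ is crepant and $S^w\to S^w/\mathfrak S_w$ is \'etale in codimension one.

In a local trivialization, $\sigma(z_1),\dots,\sigma(z_w)$ are the eigenvalues of the multiplication by $\sigma$ on $\cO_W$, whose matrix has entries in $\mfa_\sigma$. Thus $v(\sigma(z_i))\ge v(\mfa_\sigma)$. The pair $(S^w,\frac1\mu\sum_i\operatorname{div}\sigma(z_i))$ is log canonical, so $\lct(\mfa_\sigma)\ge w/\mu$. By \cite{Mus2}, the jets on which $\mfa_\sigma$ vanishes have codimension at least $mw/\mu$.

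The pairs $(\beta,\sigma)$ in the statement form a closed $\C^*$-invariant subset of $(S^{[w]}\times(V\setminus0))_m$. By Lemma \ref{lem:contract}, its dimension is attained at a point where $\sigma$ is constant. Hence it is at most $m\dim V+2mw-mw/\mu$.
\end{proof}

\subsection{Quot schemes}
Let $E$ be $\mu$-semistable of rank $r$ and let $C\in|\cO(1)|$ be general. By the Grauert--M\"ulich theorem \cite[\S3.1]{HL}, the Harder--Narasimhan slopes of $\cEnd(E)|_C$ are bounded by a constant. Hence $h^i(C,\cEnd(E)(j))$ and $\hom(E,E(j))$ are bounded by constants for each $j$. Moreover, there is a constant $j_0\ge0$ such that $\cEnd(E)(j)|_C$ is globally generated and has no $H^1$ for $j>j_0$. We fix a constant $k$ bounding $\hom(E,E\otimes K_S)_0$.

Let $Q$ be the scheme of torsion-free quotients $\cO(-\nu)^{P}\to E$ of rank $r$, with the given $c_2$ and with determinant algebraically equivalent to $L$, such that $\C^P\cong H^0(E(\nu))$ and $E(\nu)$ has no higher cohomology. Let $R\subset Q$ be the $\mu$-semistable locus. We take $\nu$ so large that all members of the bounded families appearing below are $\nu$-regular. No constant depends on $\nu$.

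Put $d:=P^2-\chi(E,E)+p_g(S)$. The obstructions lie in $\Ext^2(E,E)_0$ \cite[\S4.5]{HL}. So $Q$ is defined near $E$ by $k'=\hom(E,E\otimes K_S)_0$ equations in a smooth variety of dimension $d+k'$.

A jet $\gamma\in Q_m$ gives a sheaf $E_\gamma$ on $S\times\Spec A_m$, flat over $A_m$. The map $T_\gamma Q_m\to\Ext^1(E_\gamma,E_\gamma)$ is surjective, and Serre duality gives
\begin{equation}\label{eq:tangent}
\dim T_\gamma Q_m=md+\hom(E_\gamma,E_\gamma\otimes K_S)_0.
\end{equation}

\section{Extension of pluricanonical forms}
\subsection{Jets of sheaves with twisted endomorphisms}
The aim of this subsection is the following estimate.

\begin{prop}\label{prop:jets}
Let $n,c\ge0$ be constants. If $c_2\gg0$, then for all $m\ge1$,
\[
\dim\{\gamma\in R_m\mid\hom(E_\gamma,E_\gamma(n))_0\ge m\}<m(d-c).
\]
\end{prop}

We call an irreducible locally closed set $Z\subset R_m$ \textit{$c$-large} if $\dim Z\ge m(d-c)$. The fibers of $R_m\to R_{m'}$ have dimension at most $(m-m')(d+k)$. So, if $m'\ge m/a$, the image of a $c$-large set contains an $a(c+k)$-large set.

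For a jet $\gamma$ over $E$, let $\rho(\gamma,n)$ be the rank of the subsheaf of $\cEnd(E)(n)$ generated by the reductions modulo $t$ of the elements of $\Hom(E_\gamma,E_\gamma(n))$.

\begin{lem}\label{lem:boot}
For constants $n,c$, there is a constant $n'$ with the following property. Let $\gamma$ be a general point of a $c$-large set $Z\subset R_m$, and $\gamma'$ its truncation to $m':=\lceil m/2\rceil$. If $2\le\rho(\gamma,n)<r^2$, then $\rho(\gamma',n')>\rho(\gamma,n)$.
\end{lem}

\begin{proof}
Let $p$ be a general point of a general $C\in|\cO(1)|$. The values at $p$ of the above reductions form a subspace $V_p\subset\mathfrak{gl}_r$ of dimension $\rho(\gamma,n)$ containing the scalars. It is not a Lie ideal. So there is $\varphi\in\Hom(E_\gamma,E_\gamma(n))$ whose reduction $\bar\varphi$ satisfies $[\bar\varphi(p),\mathfrak{gl}_r]\not\subset V_p$.

Since $\gamma$ is general, $\hom(E_\gamma,E_\gamma(n))$ is constant on the reduced scheme $Z$ near $\gamma$. Hence $\varphi$ deforms along every vector in $T_\gamma Z$. That is, $\varphi$ commutes with the image of $T_\gamma Z$ in $\Ext^1(E_\gamma,E_\gamma)$, which has codimension at most $m(c+k)$. The map
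\[
\Ext^1(E_\gamma,E_\gamma)\to\Ext^1(E_\gamma,E_\gamma(j_0))
\]
defined by $j_0C$ has cokernel of dimension at most $m\sum_{i=1}^{j_0}h^1(C,\cEnd(E)(i))$. Therefore the image of
\[
[\varphi,\cdot]:\Ext^1(E_\gamma,E_\gamma(j_0))\to\Ext^1(E_\gamma,E_\gamma(j_0+n))
\]
has dimension at most $am$ for a constant $a$.

For $j>j_0$, consider the module of polar parts along $C$,
\[
\Pi_j:=\Hom\big(E_\gamma,E_\gamma(jC)/E_\gamma(j_0C)\big).
\]
It is free over $A_m$, and $\Pi_j/t\Pi_j$ is filtered with quotients $H^0(C,\cEnd(E)(i))$ for $j_0<i\le j$. Let $\delta$ denote the connecting maps. For $\psi\in\Pi_j$, the obstruction to lifting the polar part $[\varphi,\psi]$ to $\Hom(E_\gamma,E_\gamma(j+n))$ is $[\varphi,\delta\psi]$. Let $I$ be the module of these obstructions, and $I'$ its image in $\Ext^1(E_{\gamma'},E_{\gamma'}(j_0+n))$.

Put $e:=m-m'$. The exact sequence
\[
0\to E_{\gamma'}\xrightarrow{t^e}E_\gamma\to E_\gamma/t^eE_\gamma\to0
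\]
gives a surjection $I'\to t^eI$. Its kernel is a subquotient of $\Hom(E_\gamma,(E_\gamma/t^eE_\gamma)(j_0+n))$, so it has at most $\hom(E,E(j_0+n))$ cyclic summands. The module $t^eI$ has at most $am/(e+1)\le2a$ cyclic summands. Hence $I'$ has at most $b$ generators, where the constant $b$ does not depend on $j$.

It follows that the image of $\ker(\Pi_j\to I')$ in $\Pi_j/t\Pi_j$ has codimension at most $b$. Take $j=j_0+b+1$. Then, for some $j_0<i\le j$, every $\bar\psi\in H^0(C,\cEnd(E)(i))$ is the leading coefficient of an element of this image. So $[\bar\varphi,\bar\psi]$ is the restriction to $C$ of a map $E\to E(i+n)$ whose composite with $E(i+n)\subset E(j+n)$ lifts to $E_{\gamma'}$. We can choose $\bar\psi$ with $[\bar\varphi,\bar\psi](p)\notin V_p$. Thus $n'=j+n$ works.
\end{proof}

\begin{lem}\label{lem:embed}
For a constant $n$, there is a constant $n'$ with the following property. If $E\in R$ and $\cEnd(E)(n)$ is generically generated by global sections, then $E$ embeds into $\cO(n')^{r}$.
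\end{lem}

\begin{proof}
We may replace $E$ by its double dual. Choose $\varphi:E\to E(n)$ with generically distinct eigenvalues. On a normal finite cover $\tau:S'\to S$, they are sections $\lambda_i$ of $\tau^*\cO(n)$. The twisted endomorphism $u:=\prod_{i\ge2}(\varphi-\lambda_i)$ has rank one.

Choose $\varphi_1,\dots,\varphi_r:E\to E(n)$ such that
\[
(x_1,\dots,x_r)\mapsto\varphi_1u(x_1)\wedge\dots\wedge\varphi_ru(x_r)
\]
is non-zero. Using $\det E\subset\cO(rb)$ for a constant $b$, we regard this map as a section of $(\tau^*E^\vee(rn+b))^{\otimes r}$. It is a rational multiple of the $r$-th tensor power of a rational section. After enlarging $S'$, it is equal to $w^{\otimes r}$, and $w$ is regular by normality. Hence there is a non-zero map $E\to\tau_*\cO_{S'}(rn+b)$.

The sheaf $(\tau_*\cO_{S'})^\vee\otimes K_S$ contains the direct image of the canonical sheaf of a resolution of $S'$. The latter has the same rank, and is $3$-regular by the Grauert--Riemenschneider and Kawamata--Viehweg theorems. So there is a non-zero map $E\to K_S(rn+b+3)$. Composing it with elements of $\Hom(E,E(n))$ gives the embedding.
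\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jets}]
Suppose that the set in the statement contains a $c$-large set. We show that $c_2$ is bounded by a constant.

The module $\Hom(E_\gamma,E_\gamma(n))_0$ has at most $\hom(E,E(n))$ cyclic summands. So one of them has length at least a constant fraction of $m$. After truncating to this fraction of $m$, we have $\rho(\gamma,n)\ge2$. We then apply Lemma \ref{lem:boot} at most $r^2$ times. With new constants $n,c$ and a new $m$, we obtain a $c$-large set $Z\subset R_m$ on which $\rho(\gamma,n)=r^2$. For every $l$, it lies in the closed set
\[
Y:=\{\gamma\in Q_m\mid\hom(E_\gamma,E_\gamma(l))\ge mr^2q(l-n)\}.
\]

Take $\gamma\in Z$ over $E$. By Lemma \ref{lem:embed}, $E$ has a filtration with quotients
\[
J_i=I_{W_i}(n')(-D_i)\qquad(1\le i\le r),
\]
where $W_i$ is finite and $D_i$ is an effective divisor. The degree of $\sum D_i$ is a constant, so the $D_i$ vary in a bounded family. Hence $c_2-\sum\operatorname{length}W_i$ is bounded, and there is a constant $a$ with $\cO(D_i)\subset\cO(a)$. Put $E_0:=\bigoplus J_i$, and take a constant $k'$ bounding $\hom(E_0,E_0\otimes K_S)$. Fix a constant $l$ such that
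\begin{equation}\label{eq:l}
r^2q(l-n)-(r^2-1)q(l+a)>\tfrac12q(l+a).
\end{equation}

The set $Y$ is invariant under $\C^*$ and $GL_P$. A one-parameter subgroup of $GL_P$ degenerates $E$ to a point $x_0\in Q$ representing $E_0$. By Lemma \ref{lem:contract}, $\dim_{x_0}Y\ge m(d-c)$. Near $x_0$, the scheme $Q$ lies in a smooth variety $U$ of dimension at most $d+k'$. So $Y$ has codimension at most $m(c+k')$ in $U_m$ at $x_0$.

Renumber the summands so that $W_1$ has the largest length $w$. Deforming only $W_1$, we get a morphism from a neighborhood of $W_1$ in $S^{[w]}$ to $Q$, sending $W_1$ to $x_0$. Since $U$ is smooth, the inverse image $Y'$ of $Y$ has codimension at most $m(c+k')$ in $(S^{[w]})_m$.

For $\beta\in Y'$, the module $\Hom(E_\beta,E_\beta(l))$ has $r^2$ matrix entries, each of dimension at most $mq(l+a)$. The entry from $J_2$ to $J_1$ is a submodule of $V\otimes A_m$, where $V:=H^0(\cO(l)(D_2-D_1))$. By \eqref{eq:l}, its dimension is greater than $\frac m2\dim V$. So it contains $t^u\sigma$ with $\sigma(0)\ne0$ and $u<m':=\lceil m/2\rceil$.

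There is a non-zero section $\theta$ of $I_{W_2}(\lfloor\sqrt{2w}\rfloor)$. Then $\theta\sigma$ vanishes on $W_\beta$ modulo $t^{m'}$. The multiplicities of the non-zero elements of $\theta V$ are at most $\mu:=(l+a+\sqrt{2w})\cdot(\cO(1)^2)$. By Lemma \ref{lem:hilb},
\[
w/\mu-q(l+a)\le2(c+k').
\]
Therefore $w$, and hence $c_2$, is bounded by a constant.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pluri}}
Choose $n$ with $K_S\subset\cO(n)$. By \eqref{eq:tangent}, Proposition \ref{prop:jets}, and Lemma \ref{lem:hensel}, $R$ has rational Gorenstein singularities. Twisting by $\Pic^0(S)$ shows that the same holds for the subscheme $R_L$ where $\det E\cong L$. The complement in $R_L$ of the inverse image of $M_0$ has codimension at least two. This follows from Proposition \ref{prop:jets} with $m=1$ and the estimate for sheaves which are not $\mu$-stable \cite[\S4.5]{HL}.

To treat strictly semistable sheaves, we use twisted stability. For a $\Q$-divisor $\alpha$, the $\alpha$-twisted semistable sheaves form an open set $R^\alpha\subset R_L$ with a projective good quotient $M^\alpha\supset M_0$ \cite{MW}. By Boutot's theorem \cite{Bou}, $M^\alpha$ has rational singularities, and $M^\alpha\setminus M_0$ has codimension at least two.

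Only finitely many numerical classes occur as summands of polystable sheaves for varying $\alpha$. So, for general $\alpha$, the classes $c_1(E_i)/\rk E_i$ agree numerically for every polystable $E=\bigoplus E_i\otimes V_i$. Then $\chi(E_i,E)=\chi(E,E_i)$ by Riemann--Roch.

The linearized canonical bundle of $R^\alpha$ is the determinant bundle with fibers $\det R\Hom(E,E)$, because this holds over $M_0$. At a polystable point, $\prod GL(V_i)$ acts on the fiber by
\[
\prod_i\det(V_i)^{\pm(\chi(E_i,E)-\chi(E,E_i))}=1.
\]
By Kempf's descent lemma \cite[\S4.2]{HL}, the bundle descends. Thus $M^\alpha$ is Gorenstein with rational singularities, and so it has canonical singularities. Since $M^\alpha$ is birational to $M$, the assertion follows. \qed

\section{The Kodaira dimension for elliptic surfaces}
\subsection{Restrictions to the fibers}
From now on $S$ is as in Theorem \ref{thm:main}, and $f_b$ is the fiber over $b\in B$. In this subsection we assume $h\ge2$.

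A general $E\in M$ is $\mu$-stable and locally free \cite[Chapter 9]{HL}. By Proposition \ref{prop:jets} with $m=1$, it satisfies $H^2(\ad E(-D))=0$ whenever $D$ is a fiber or one of the $F_i$. Hence the restriction map from $M$ to the stack of bundles on $D$ with determinant $L|_D$ is smooth at $E$. This stack is irreducible, since after a twist its members are extensions of a fixed line bundle by a trivial bundle.

We recall Atiyah's classification \cite{Ati}. On a smooth fiber, the semistable bundles of our rank and degree correspond to torsion sheaves of length $h$. A general one is a sum of $h$ distinct stable bundles. The moduli space with fixed determinant is $\PP^{h-1}$, and the bundles with a given stable factor form a hyperplane.

For a general $E$, we put
\[
\cA:=\pi_*\ad E,\qquad\cW:=R^1\pi_*\ad E.
\]
Both have rank $h-1$, and there is an exact sequence
\begin{equation}\label{eq:leray}
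0\to H^1(\cA)\to T_EM\to H^0(\cW)\to0.
\end{equation}
Take general points $b_1,\dots,b_N$ with $N>\dim M$. Restriction to their fibers defines
\[
\Phi:M\dashrightarrow(\PP^{h-1})^N.
\]
At a general $E$, the kernel of $d\Phi$ consists of the vectors whose image in $H^0(\cW)$ is a torsion section.

We show in three lemmas that $\cW$ is locally free.

\begin{lem}\label{lem:smooth}
The sheaf $\cW$ is locally free at every $b$ with $f_b$ smooth.
\end{lem}

\begin{proof}
The bundles $G$ on $f_b$ with $\dim\End G>h$ have codimension at least two in the stack. Indeed, consider a Harder--Narasimhan stratum whose first term has rank $r_1<r$ and degree $d_1$. Its codimension is at least $rd_1-r_1(L\cdot f)$, which is a positive multiple of $h$. In the semistable locus, such bundles correspond locally to non-regular $h\times h$ matrices, which have codimension three. Since the restriction maps are smooth and $\dim B=1$, a general $E$ has $\dim\End(E|_{f_b})=h$ on all smooth fibers.
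\end{proof}

The next two proofs adapt the isotropy argument for the global nilpotent cone, which goes back to Laumon \cite{Lau}.

\begin{lem}\label{lem:sing}
The sheaf $\cW$ is locally free at every $b$ with $f_b$ singular and not multiple.
\end{lem}

\begin{proof}
There are finitely many such points, so we fix one. Let $Z$ be a small open subset of a component of a general fiber of $\Phi$. After an \'etale base change, it carries a family $\cE$. Fix a general member $E'$. The tangent vectors of $Z$ induce trivial deformations on a general fiber of $\pi$. Hence $\cE$ and $E'$ are isomorphic over the generic point of $B\times Z$. After clearing denominators and shrinking $Z$, we get an embedding of $\cE$ into a constant bundle $G$, whose cokernel is flat over $Z$ and supported on fibers of $\pi$. We may assume that the part $\cT$ of the cokernel supported on $f_b\times Z$ is a direct summand, and that the rest is disjoint from $f_b\times Z$.

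Take a general $z\in Z$, and put $E:=\cE_z$ and $T:=\cT_z$. We work over a small affine neighborhood of $b$, where $K_S$ is trivial. Let $\partial\in\Ext^1(T,E)$ be the class of $0\to E\to G\to T\to0$. A vector $v\in T_zZ$ gives $\tilde v\in\Hom(E,T)$. Up to sign, its Kodaira--Spencer classes for $\cE$ and $\cT$ are $\partial\tilde v$ and $\tilde v\partial$. By generic smoothness and \eqref{eq:leray}, the classes $\partial\tilde v$ run over the whole torsion submodule $\Theta\subset\cW_b$.

We claim that
\begin{equation}\label{eq:isotropy}
\tr(\tilde v\partial\,\tilde w\partial)=0\qquad(v,w\in T_zZ),
\end{equation}
where $\tr:\Ext^2(T,T)\to H^2(S,K_S)=\C$. The left hand side is Mukai's two-form of $\cT$. It is a component of the Chern character of the family, so it is additive in exact sequences of flat families (cf.\ \cite[\S10.1]{HL}). After a generically finite base change and shrinking, $\cT$ is filtered by families of two kinds: direct images of line bundles on the normalization of a component of $f_b$, and points moving in $f_b$. The form vanishes for the first kind because a curve has $H^2(\cO)=0$. It vanishes for the second kind because it is pulled back from a curve. This proves \eqref{eq:isotropy}.

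Let $y$ be a coordinate at $b$. Take $j$ such that $y^j$ kills $\Theta$ and $T$, and put $E_j:=E/y^jE$. Since $R^1\pi_*\cO_S$ is locally free, $\Theta$ is the torsion of $(R^1\pi_*\cEnd E)_b$. The connecting map $\delta:\End(E_j)\to\Theta$ is surjective, and $\Theta$ injects into $H^1(\cEnd E_j)$.

Serre duality on the curve $jf_b$ is a perfect pairing between $\End(E_j)$ and $H^1(\cEnd E_j)$. An element of $\ker\delta$ lifts to an endomorphism $\psi$ of $E$. It annihilates $\Theta$, because $\tr(\psi\Theta)$ is torsion in $R^1\pi_*\cO_S$. Comparing dimensions, we see that the annihilator of $\Theta$ is exactly $\ker\delta$.

By the inclusion $T\subset y^{-j}E/E\cong E_j$, we regard $\tilde v$ as an element of $\End(E_j)$ with $\delta\tilde v=\partial\tilde v$. By the cyclicity of the trace, \eqref{eq:isotropy} says that $\tilde v$ annihilates $\Theta$. Hence $\partial\tilde v=0$ for all $v$, and $\Theta=0$.
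\end{proof}

\begin{lem}\label{lem:mult}
Let $f_b=m_iF_i$ be a multiple fiber. Then $\cW$ is locally free at $b$, and $\cA$ has colength $h-h_i$ in $\pi_*(\ad E((m_i-1)F_i))$.
\end{lem}

\begin{proof}
The curve $F:=F_i$ has Kodaira type $I_n$ with $n\ge0$. So it is reduced and at most nodal, and $\omega_F\cong\cO_F$. The bundle $\eta:=\cO_F(F)$ has order $m_i$.

Let $G$ be a general bundle on $F$ with the rank and the multidegree of $E|_F$. We first show that a nilpotent $\varphi\in\End G$ is zero. By generality, we may assume that $\varphi$ deforms with $G$ in all directions. We may also assume that the kernels of its powers on the normalization deform as flags of subbundles, with constant relative position at each node. Let $\mathfrak p\subset\cEnd G$ be the subsheaf preserving these flags. Then $H^1(\mathfrak p)\to H^1(\cEnd G)$ is surjective. Since $F$ is reduced, $\tr(\varphi\,\mathfrak p)=0$. Hence $\varphi=0$ by Serre duality.

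Thus $G$ is a sum of simple bundles $G_a$ with no homomorphisms between different summands. By duality and Riemann--Roch, they have the same slope. Choose a smoothing of $F$ over $\C[[y]]$ and extend $G_a$ to it. The extension is simple on the generic fiber, so its rank and degree are coprime \cite{Ati}. Therefore there are $h_i$ summands, each of rank $\rho:=r/h_i$.

On the relative $\Pic^0$ of the smoothing, consider the determinantal divisor of those $\xi$ with $H^0(\cEnd G_a\otimes\xi)\ne0$. It does not contain the special fiber. Indeed, $H^1(\cO_F)\to H^1(\cEnd G_a)$ is injective, so the identity does not deform with $\xi$. On the generic fiber, $\cEnd G_a$ is the sum of all $\rho$-torsion line bundles \cite{Ati}. So the divisor is the \'etale subscheme of $\rho$-torsion points. Hence $h^0(F,\cEnd G_a\otimes\xi)$ is $1$ if $\xi^\rho\cong\cO_F$, and $0$ otherwise.

Twist the $G_a$ by general elements of $\Pic^0(F)$, and then twist their sum so that its determinant is $L|_F$. The resulting bundle $G$ satisfies
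\begin{equation}\label{eq:count}
h^0(\cEnd G)=h_i,\qquad\sum_{j=0}^{m_i-1}h^0(\cEnd G\otimes\eta^j)=h_i\gcd(m_i,\rho)=h.
\end{equation}

Now let $u$ be an $m_i$-th root of a coordinate at $b$, and $\pi':S'\to B'$ the normalized base change. Near $F$, the map $S'\to S$ is an \'etale $\mu_{m_i}$-cover. For $G=E|_F$, the sum in \eqref{eq:count} is the dimension of the endomorphisms of the pull-back $E'$ on the central fiber of $\pi'$. So it is at least $h$. By semi-continuity applied to each term, \eqref{eq:count} holds for $E|_F$.

Consequently $\pi'_*\ad E'$ and $R^1\pi'_*\ad E'$ are locally free and commute with base change. Taking invariants, $\cW$ is locally free at $b$. Choose a local basis $e_1,\dots,e_{h-1}$ of $\pi'_*\ad E'$ consisting of eigenvectors. Then $\cA$ has a basis $u^{a_j}e_j$ with $0\le a_j<m_i$, and exactly $h_i-1$ of the $a_j$ vanish. Allowing a pole of order $m_i-1$ adds $u^{a_j-m_i}e_j$ exactly when $a_j\ne0$. This gives the colength $h-h_i$.
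\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose first that $h=1$. A general $E\in M$ is stable on a general fiber, by the smoothness of the restriction maps. By \cite[Theorem 1.1]{Bri}, the moduli space with varying determinant is birational to $\Pic^0(S^\dagger)\times(S^\dagger)^{[w]}$. Here $2w=\dim M$, and $S^\dagger$ is a Fourier--Mukai partner of $S$, so $\kappa(S^\dagger)=1$. This moduli space has $M\times\Pic^0(S)$ as an \'etale cover. Hence
\[
\kappa(M)=\kappa((S^\dagger)^{[w]})=w
\]
by \cite[\S11.1]{HL}, as required.

Suppose now that $h\ge2$. By Lemmas \ref{lem:smooth}, \ref{lem:sing}, and \ref{lem:mult}, $\cW$ is locally free. So the image of $\Phi$ has dimension $h^0(\cW)$, and the tangent space of a general fiber of $\Phi$ is $H^1(\cA)$. We prove that $\kappa(M)=h^0(\cW)$.

For the upper bound, we use the spectral curve $\Gamma:=\Spec_B\pi_*\cEnd E$ (cf.\ \cite{Fri}, \cite{FMW}). It is reduced, and finite flat of degree $h$ over $B$. Let $J$ be the identity component of the kernel of the norm $\Pic^0(\Gamma)\to\Pic^0(B)$. Twisting $E$ by $J$ changes neither its determinant nor its restrictions to the fibers. This gives a rational map from $J$ to the fiber of $\Phi$ through $E$, whose differential at the origin is the identity of $H^1(\cA)$. So a component of a general fiber is dominated by a commutative algebraic group of the same dimension, and has Kodaira dimension at most zero. The easy addition formula gives $\kappa(M)\le h^0(\cW)$.

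For the lower bound, let $p:S\times M_0\to M_0$ be the projection. Let $\Delta=2rc_2-(r-1)c_1^2$ be the discriminant of a possibly twisted universal sheaf, in the rational Chow group. Take a general $b$ and a general stable bundle $V$ on $f_b$ of slope $-(L\cdot f)/r$. The condition $H^0(E|_{f_b}\otimes V)\ne0$ defines an effective determinantal divisor $\Theta_b$ on $M_0$. Since the determinant is fixed, Grothendieck--Riemann--Roch gives (cf.\ \cite[\S8.3]{HL})
\[
K_{M_0}\sim_\Q\tfrac12\,p_*(\Delta\cdot K_S),\qquad
\Theta_b\sim_\Q\frac{\rk V}{2r}\,p_*(\Delta\cdot f_b).
\]
The divisor $K_S$ is $\Q$-linearly equivalent to the pull-back of an ample $\Q$-divisor on $B$. Hence
\[
K_{M_0}\sim_\Q\sum_b a_b\Theta_b
\]
with $a_b>0$, where the sum runs over a finite set containing $b_1,\dots,b_N$. Each $\Theta_{b_j}$ contains the pull-back of a hyperplane by the $j$-th component of $\Phi$. By Proposition \ref{prop:pluri}, $\Phi$ is defined by a subsystem of a pluricanonical system on a resolution of $M$. Thus $\kappa(M)\ge h^0(\cW)$.

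It remains to compute this number. Since $H^0(\ad E)=H^2(\ad E)=0$, we have $h^0(\cW)=\chi(\cW)$ and $h^1(\cA)=-\chi(\cA)$. Kodaira's formula reads
\[
\omega_{S/B}=\pi^*\Lambda\otimes\cO_S\Big(\sum_i(m_i-1)F_i\Big),\qquad\deg\Lambda=\chi(\cO_S).
\]
By relative duality, $\cW^\vee\cong\pi_*(\ad E\otimes\omega_{S/B})$. So Lemma \ref{lem:mult} gives
\[
-\deg\cW=\deg\cA+(h-1)\chi(\cO_S)+\sum_i(h-h_i).
\]
By Riemann--Roch on $B$,
\[
h^1(\cA)-h^0(\cW)=(h-1)\big(2g-2+\chi(\cO_S)\big)+\sum_i(h-h_i).
\]
On the other hand, $h^1(\cA)+h^0(\cW)=\dim M$ by \eqref{eq:leray}. Subtracting the two equalities proves the theorem. \qed

\begin{thebibliography}{Mus2}
\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957).
\bibitem[Bou]{Bou} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987).
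\bibitem[Bri]{Bri} T. Bridgeland, \emph{Fourier--Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. \textbf{498} (1998).
\bibitem[Fri]{Fri} R. Friedman, \emph{Rank two vector bundles over regular elliptic surfaces}, Invent. Math. \textbf{96} (1989).
\bibitem[FMW]{FMW} R. Friedman, J. W. Morgan, and E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. \textbf{8} (1999).
\bibitem[GL]{GL} D. Gieseker and J. Li, \emph{Moduli of high rank vector bundles over surfaces}, J. Amer. Math. Soc. \textbf{9} (1996).
\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Lau]{Lau} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. \textbf{57} (1988).
\bibitem[Li]{Li} J. Li, \emph{Kodaira dimension of moduli space of vector bundles on surfaces}, Invent. Math. \textbf{115} (1994).
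\bibitem[MW]{MW} K. Matsuki and R. Wentworth, \emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an algebraic surface}, Internat. J. Math. \textbf{8} (1997).
\bibitem[Mus1]{Mus1} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001).
\bibitem[Mus2]{Mus2} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002).
\bibitem[Nak]{Nak} Y. Nakamura, \emph{On semi-continuity problems for minimal log discrepancies}, J. Reine Angew. Math. \textbf{711} (2016).
\bibitem[OG]{OG} K. G. O'Grady, \emph{Moduli of vector bundles on projective surfaces: some basic results}, Invent. Math. \textbf{123} (1996).
\bibitem[Yam]{Yam} K. Yamada, \emph{The Kodaira dimension and singularities of moduli of stable sheaves on some elliptic surfaces}, arXiv preprint (2019).
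\end{thebibliography}

\end{document}
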